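\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Ehr}{\mathrm{L}}
\newcommand{\dsc}{\operatorname{dsc}}
\newcommand{\cq}{\chi^{\mathrm{quasi}}}

\begin{document}

\title[Eulerian polynomials via alcove coordinates]{Eulerian polynomials of Weyl subarrangements via alcove coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be a set of positive roots of an irreducible root system. Ashraf, Tran and Yoshinaga proved that $\Psi$ is Worpitzky-compatible exactly when its characteristic quasi-polynomial is obtained by applying its $\A$-Eulerian polynomial, as a shift operator, to the Ehrhart quasi-polynomial of the fundamental alcove. They also proved that ideals are compatible. We give short proofs of both theorems, starting from the simple transitivity of the affine Weyl group on alcoves. We count points modulo the coroot lattice, and we expand each affine root in the barycentric coordinates of an alcove. The argument also shows that it suffices to test the formula for $1\le q\le \h-2$, where $\h$ is the Coxeter number.
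\end{abstract}

\maketitle

\section{Introduction}

\textbf{Motivation.}
Worpitzky's identity writes $q^\ell$ as a combination of binomial coefficients, weighted by the Eulerian numbers. It can be read as a count of the points of $(\Z/q\Z)^\ell$, one simplex at a time. If we keep only the points at which some given integral linear forms are all nonzero, the count becomes the \emph{characteristic quasi-polynomial} of Kamiya, Takemura and Terao \cite{KTT08}.

When the forms make up a subset $\Psi$ of a positive system $\Phi^+$, the natural simplices are the alcoves. One then expects to express the characteristic quasi-polynomial $\cq_\Psi$ through the Ehrhart quasi-polynomial $\Ehr$ of the closed fundamental alcove. For $\Psi=\Phi^+$ this goes back to \cite{A96,BS98,Su98,KTT10}. For $\Psi=\emptyset$ it was done by Yoshinaga \cite{Y18}, with the Eulerian polynomial of Lam and Postnikov \cite{LP18}. Ashraf, Tran and Yoshinaga attached a polynomial $E_\Psi$ to every $\Psi$. Their main theorem \cite[Theorem 4.11]{ATY20} says that
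\begin{equation}\label{eq:main}
\cq_\Psi(q)=(E_\Psi(S)\Ehr)(q),
\end{equation}
where $S$ is the shift operator, holds for all $q\ge1$ if and only if $\Psi$ is \emph{compatible}. Their second theorem \cite[Theorem 4.16]{ATY20} says that ideals are compatible.

\textbf{Objective.}
Our aim is to simplify the proofs of these two theorems. Compatible sets have since been classified, by Tran and Tsuchiya \cite{TT21} in type $A$ and by Abe and Tran \cite{AT24} in general. Both papers take the first theorem, and the lemma underlying the second, from \cite{ATY20}. We know of no other proofs for general root systems.

\textbf{Results.}
We prove both theorems in full (Theorems \ref{thm:main} and \ref{thm:ideal}), together with the generating function form of the first (Corollary \ref{cor:gf}). Like \cite{Y18,ATY20}, we count lattice points in partially closed alcoves, which are the objects that define compatibility. Two changes remove most of the remaining work.

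The first is to count modulo the coroot lattice instead of the coweight lattice. There is then exactly one alcove for each element of the Weyl group, and the count produces the defining sum of $E_\Psi$ term by term. So the descent statistic need not be transferred to the alcoves of the fundamental parallelepiped, and the extended affine Weyl group is not needed (compare \cite[Lemma 4.5, Definition 4.6, Theorem 4.7]{ATY20}). The count is valid for every $q\ge1$, so we do not use the quasi-polynomiality of $\cq_\Psi$ either.

The second is to evaluate an affine root at the vertices of an alcove. This yields a single identity, \eqref{eq:expand}, whose zero set describes the face cut out by the root and whose linear part proves that ideals are compatible. It replaces the root subsystems, the lemma of Sommers and the divisibility argument by cases in \cite[Lemmas 4.14, 4.15 and Theorem 4.16]{ATY20}. It also gives an explicit point at which an incompatible set violates \eqref{eq:main}, with $q\le\h-2$. We have not seen this bound elsewhere. The sources of the individual ingredients are given in Remark \ref{rem:credit}.

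\textbf{Organization of the paper.}
Section \ref{sec:roots} introduces coordinates on an alcove and proves two lemmas about them. Section \ref{sec:quasi} rewrites the two quasi-polynomials. Section \ref{sec:euler} contains the theorems and an example. The deformed arrangements of \cite[\S5]{ATY20} are not considered.

\section{Root systems and alcove coordinates}\label{sec:roots}

Let $\Phi$ be an irreducible, reduced, crystallographic root system spanning an $\ell$-dimensional Euclidean space $V$. Write $W$ for its Weyl group, $\Phi^+$ for a positive system, $\alpha_1,\dots,\alpha_\ell$ for the simple roots, and $\alpha_0$ for the negative of the highest root. The index $i$ always ranges over $\{0,\dots,\ell\}$. There are unique positive integers $c_i$ with $c_0=1$ and $\sum_i c_i\alpha_i=0$, and their sum is the Coxeter number $\h$. The coweight lattice
$$Z:=\{x\in V\mid(\alpha,x)\in\Z\text{ for all }\alpha\in\Phi\}$$
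contains the coroot lattice $Q^\vee$ with finite index $f$.

The \emph{alcoves} are the open regions into which $V$ is cut by the hyperplanes $H_{\alpha,m}:=\{x\mid(\alpha,x)=m\}$, for $\alpha\in\Phi$ and $m\in\Z$. We assume only the following textbook fact about them.

\begin{theorem}[{\cite[\S\S4.2--4.5]{H90}}]\label{thm:transitive}
The simplex $A^\circ:=\{x\in V\mid\delta_{i0}+(\alpha_i,x)>0\text{ for all }i\}$ is an alcove. Every alcove equals $wA^\circ+\gamma$ for exactly one pair $(w,\gamma)\in W\times Q^\vee$.
\end{theorem}

To an alcove $A=wA^\circ+\gamma$ we attach the roots and the affine functions
$$\beta_i:=-w(\alpha_i),\qquad b_i(x):=\delta_{i0}-(\beta_i,x-\gamma).$$
Then $A=\{x\mid b_i(x)>0\text{ for all }i\}$ and $\sum_ic_ib_i=1$. The \emph{wall} $b_i=0$ is one of the hyperplanes $H_{\beta_i,m}$, and $\beta_i$ is its outer normal. The roots $\beta_1,\dots,\beta_\ell$ form a basis of the root lattice, and $c_0=1$. Hence for every integer $q\ge1$ there is a bijection
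\begin{equation}\label{eq:coord}
\tfrac1qZ\longrightarrow\Big\{n\in\Z^{\ell+1}\ \Big|\ \sum_ic_in_i=q\Big\},\qquad x\longmapsto(q\,b_i(x))_i .
\end{equation}

\begin{definition}[{\cite[Definition 2.3]{Y18}}]
The \emph{partial closure} of $A$ is
$$A^\diamondsuit:=\{x\in\overline A\mid b_i(x)>0\text{ whenever }\beta_i\notin\Phi^+\}.$$
Its \emph{facets} are its intersections with the walls $b_i=0$ for which $\beta_i\in\Phi^+$.
\end{definition}

\begin{lemma}\label{lem:domain}
Every $x\in V$ lies in $(wA^\circ)^\diamondsuit+\gamma$ for exactly one pair $(w,\gamma)\in W\times Q^\vee$.
\end{lemma}

\begin{proof}
Fix $\rho\in V$ with $(\alpha,\rho)>0$ for all $\alpha\in\Phi^+$. No $H_{\alpha,m}$ is parallel to $\rho$, so exactly one alcove contains $x-\varepsilon\rho$ for all small $\varepsilon>0$. Since $b_i(x-\varepsilon\rho)=b_i(x)+\varepsilon(\beta_i,\rho)$, that alcove is $A$ if and only if $x\in A^\diamondsuit$. Now apply Theorem \ref{thm:transitive}, noting that $(wA^\circ+\gamma)^\diamondsuit=(wA^\circ)^\diamondsuit+\gamma$.
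\end{proof}

\begin{lemma}\label{lem:face}
Suppose that $H_{\alpha,m}$ meets $A^\diamondsuit$, where $\alpha\in\Phi^+$ and $m\in\Z$. Then there is a nonempty set $K\subsetneq\{0,\dots,\ell\}$ such that
\begin{enumerate}[(a)]
\item $\overline A\cap H_{\alpha,m}=\{x\in\overline A\mid b_i(x)=0\text{ for all }i\in K\}$;
\item the roots $\beta_i$ with $i\in K$ are positive, and $\alpha=\sum_{i\in K}d_i\beta_i$ with $d_i\in\Z_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i$ be the vertex of $\overline A$ opposite the wall $b_i=0$. Then $c_ib_j(v_i)=\delta_{ij}$, so $c_iv_i\in Z$ by \eqref{eq:coord} with $q=c_i$. Thus $d_i:=c_i\big(m-(\alpha,v_i)\big)$ is an integer. We have
\begin{equation}\label{eq:expand}
m-(\alpha,x)=\sum_id_i\,b_i(x),
\end{equation}
because both sides are affine in $x$ and agree at the vertices. The left side has no zero in $A$, so the $d_i$ are all $\ge0$ or all $\le0$. This gives (a) with $K:=\{i\mid d_i\ne0\}$.

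By (a), the functions $b_i$ with $i\in K$ have a common zero in $A^\diamondsuit$. Hence $K$ is a proper subset, and $\beta_i\in\Phi^+$ for $i\in K$. The linear part of \eqref{eq:expand} reads $\alpha=\sum_{i\in K}d_i\beta_i$. As $\alpha$ is positive, $K$ is nonempty and the common sign of these $d_i$ is positive.
\end{proof}

\begin{remark}\label{rem:credit}
The perturbation in Lemma \ref{lem:domain} is the one by which Yoshinaga partitions the fundamental parallelepiped \cite[Propositions 2.4 and 2.5]{Y18}; see also \cite[Exercise 4.3]{H90}. A corresponding partition of the \emph{Steinberg torus} $V/Q^\vee$ was obtained from coset representatives by Dilks, Petersen and Stembridge \cite[Remark 3.6]{DPS09}. The integers in \eqref{eq:coord} are the usual Kac coordinates, and their use below to remove facets follows \cite[Lemma 3.3]{Y18}. The statement of Lemma \ref{lem:face} is contained in the proof of \cite[Theorem 4.16]{ATY20}, from which \cite{TT21,AT24} extract it. Our observation is that it follows at once from \eqref{eq:expand}, the classical expansion of an affine root in simple affine roots \cite{M72}.
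\end{remark}

\section{The two quasi-polynomials}\label{sec:quasi}

Let $\Psi\subseteq\Phi^+$ and $q\ge1$. By definition, $\cq_\Psi(q)$ is the number of $z\in(\Z/q\Z)^\ell$ such that $\sum_{j=1}^\ell a_jz_j\ne0$ for every root $\sum_{j=1}^\ell a_j\alpha_j$ in $\Psi$. Put
$$U_\Psi:=\{x\in V\mid(\alpha,x)\notin\Z\text{ for all }\alpha\in\Psi\}.$$
Setting $z_j=q(\alpha_j,x)\bmod q$ defines a surjective homomorphism $(\frac1qZ)/Q^\vee\to(\Z/q\Z)^\ell$, whose kernel $Z/Q^\vee$ has order $f$. The image of $x$ is counted by $\cq_\Psi(q)$ exactly when $x\in U_\Psi$. Choosing representatives modulo $Q^\vee$ by Lemma \ref{lem:domain}, we get
\begin{equation}\label{eq:chi}
f\,\cq_\Psi(q)=\sum_{w\in W}\#\big((wA^\circ)^\diamondsuit\cap U_\Psi\cap\tfrac1qZ\big).
\end{equation}

The \emph{Ehrhart quasi-polynomial} $\Ehr=\Ehr_{\overline{A^\circ}}$ is the quasi-polynomial on $\Z$ whose value at each $q\ge1$ is $\#(\overline{A^\circ}\cap\frac1qZ)$. It satisfies
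\begin{equation}\label{eq:L}
\Ehr(r)=\#\Big\{n\in\Z_{\ge0}^{\ell+1}\ \Big|\ \sum_ic_in_i=r\Big\}\qquad\text{for all integers }r>-\h.
\end{equation}
For $r\ge1$ this follows from \eqref{eq:coord}. To extend it, note that the right side is the coefficient of $t^{r+\h-1}$ in $t^{\h-1}/\prod_i(1-t^{c_i})$. This is a proper rational function whose poles are roots of unity. By partial fractions, its coefficients are given by one quasi-polynomial on the whole range $r+\h-1\ge0$.

\section{Eulerian polynomials and compatible sets}\label{sec:euler}

Fix $\Psi\subseteq\Phi^+$, with complement $\Psi^c$ in $\Phi^+$.

\begin{definition}[{\cite[Definitions 4.1, 4.2 and 4.10]{ATY20}}]
For $w\in W$, let $\dsc_\Psi(w)$ be the sum of the $c_i$ over all $i$ with $-w(\alpha_i)\in\Psi^c$. The \emph{$\A$-Eulerian polynomial} of $\Psi$ and its action on $\Ehr$ are given by
$$E_\Psi(t):=\frac1f\sum_{w\in W}t^{\h-\dsc_\Psi(w)},\qquad(E_\Psi(S)\Ehr)(q):=\frac1f\sum_{w\in W}\Ehr\big(q-\h+\dsc_\Psi(w)\big).$$
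\end{definition}

\begin{definition}[{\cite[Definition 4.8]{ATY20}}]\label{def:compatible}
Let $P^\diamondsuit:=\{x\in V\mid0<(\alpha_j,x)\le1\text{ for }1\le j\le\ell\}$. The set $\Psi$ is \emph{compatible} if every alcove $A\subseteq P^\diamondsuit$ has the following property.
\begin{itemize}
\item[(C)] Each nonempty set $A^\diamondsuit\cap H_{\alpha,m}$, with $\alpha\in\Psi$ and $m\in\Z$, lies in a wall $b_i=0$ with $\beta_i\in\Psi$.
\end{itemize}
\end{definition}

A translation by an element of $Z$ permutes the hyperplanes $H_{\alpha,m}$ of each root $\alpha$ and preserves outer normals, so it preserves (C). On any alcove, each $(\alpha_j,\cdot)$ stays between two consecutive integers, so some such translation moves the alcove into $P^\diamondsuit$. Hence $\Psi$ is compatible if and only if all alcoves satisfy (C), and equally if and only if the alcoves $wA^\circ$ with $w\in W$ do.

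The equivalence of (i) and (ii) below is \cite[Theorem 4.11]{ATY20}.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\Psi$ is compatible.
\item $\cq_\Psi(q)=(E_\Psi(S)\Ehr)(q)$ for all integers $q\ge1$.
\item $\cq_\Psi(q)=(E_\Psi(S)\Ehr)(q)$ for all integers $1\le q\le\h-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $A=wA^\circ$, remove from $A^\diamondsuit$ the walls $b_i=0$ with $\beta_i\in\Psi$. What remains is
$$A^\Psi:=\{x\in\overline A\mid b_i(x)>0\text{ whenever }\beta_i\notin\Psi^c\}.$$
The removed walls miss $U_\Psi$, so
\begin{equation}\label{eq:incl}
A^\diamondsuit\cap U_\Psi\subseteq A^\Psi.
\end{equation}
Under \eqref{eq:coord}, the points of $A^\Psi\cap\frac1qZ$ become the solutions of $\sum_ic_in_i=q$ in which $n_i\ge0$ for $\beta_i\in\Psi^c$ and $n_i\ge1$ otherwise. Subtracting $1$ from the latter coordinates lowers the sum by $\h-\dsc_\Psi(w)$. So by \eqref{eq:L} there are $\Ehr(q-\h+\dsc_\Psi(w))$ such points. Summing over $W$ and subtracting \eqref{eq:chi}, we obtain from \eqref{eq:incl} and $A^\Psi\subseteq A^\diamondsuit$ that
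\begin{equation}\label{eq:defect}
(E_\Psi(S)\Ehr)(q)-\cq_\Psi(q)=\frac1f\sum_{w\in W}\#\Big(\big((wA^\circ)^\Psi\setminus U_\Psi\big)\cap\tfrac1qZ\Big)\qquad(q\ge1).
\end{equation}

If $A$ satisfies (C), then every point of $A^\diamondsuit\setminus U_\Psi$ lies on a removed wall, so $A^\Psi\setminus U_\Psi$ is empty. Thus (i) implies (ii), which trivially implies (iii).

Suppose that (i) fails. Then (C) fails for some $A=wA^\circ$, $\alpha\in\Psi$ and $m\in\Z$. Take $K$ as in Lemma \ref{lem:face}. For $i\in K$ the wall $b_i=0$ contains $A^\diamondsuit\cap H_{\alpha,m}$, so the positive root $\beta_i$ lies in $\Psi^c$. Also $\#K\ge2$, since $K=\{i\}$ would give $\beta_i=\alpha\in\Psi$. Hence $q:=\sum_{i\notin K}c_i$ satisfies $1\le q\le\h-2$. Let $x\in\frac1qZ$ be the point whose coordinates \eqref{eq:coord} are $n_i=0$ for $i\in K$ and $n_i=1$ for $i\notin K$. Then $x\in A^\Psi$, and $x\in H_{\alpha,m}$ by Lemma \ref{lem:face}(a). So \eqref{eq:defect} is positive at $q$, and (iii) fails.
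\end{proof}

For positive roots, write $\beta\le\alpha$ when $\alpha-\beta$ is a nonnegative integer combination of simple roots. An \emph{ideal} is a subset of $\Phi^+$ that is closed downwards in this order.

\begin{theorem}[{\cite[Theorem 4.16]{ATY20}}]\label{thm:ideal}
Ideals are compatible.
\end{theorem}

\begin{proof}
Let $\alpha$ belong to an ideal $\Psi$, and let $H_{\alpha,m}$ meet $A^\diamondsuit$. Pick any $i\in K$ in Lemma \ref{lem:face}. By (a), the wall $b_i=0$ contains $A^\diamondsuit\cap H_{\alpha,m}$. By (b), $\beta_i$ is positive and $\beta_i\le\alpha$, so $\beta_i\in\Psi$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.24]{ATY20}}]\label{cor:gf}
Compatibility of $\Psi$ is equivalent to the identity
$$\sum_{q\ge1}\cq_\Psi(q)\,t^q=\frac{E_\Psi(t)}{\prod_i(1-t^{c_i})}.$$
\end{corollary}

\begin{proof}
Since $\sum_ic_iw(\alpha_i)=0$, the roots $-w(\alpha_i)$ are not all positive. So $e:=\h-\dsc_\Psi(w)$ satisfies $1\le e\le\h$, and \eqref{eq:L} gives $\sum_{q\ge1}\Ehr(q-e)t^q=t^e/\prod_i(1-t^{c_i})$. The right side of the identity is therefore $\sum_{q\ge1}(E_\Psi(S)\Ehr)(q)\,t^q$, and Theorem \ref{thm:main} applies.
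\end{proof}

The proofs are now complete. We close by describing what the right side of \eqref{eq:main} counts for an arbitrary $\Psi$.

\begin{remark}\label{rem:meaning}
For $x\in V$, let $\Phi_x^+:=\{\alpha\in\Phi^+\mid(\alpha,x)\in\Z\}$. This is a positive system of a root subsystem, and we write $\Delta_x$ for its set of simple roots. If $x\in A^\diamondsuit$, the roots $\beta_i$ with $b_i(x)=0$ are linearly independent and lie in $\Phi_x^+$. By Lemma \ref{lem:face}, every root of $\Phi_x^+$ is a nonnegative integer combination of them, so they form $\Delta_x$. Thus $x\in A^\Psi$ if and only if $\Delta_x\cap\Psi=\emptyset$, and our two counts read
\begin{align*}
\cq_\Psi(q)&=\#\{x\in(\tfrac1qZ)/Z\mid\Phi_x^+\cap\Psi=\emptyset\},\\
(E_\Psi(S)\Ehr)(q)&=\#\{x\in(\tfrac1qZ)/Z\mid\Delta_x\cap\Psi=\emptyset\}.
\end{align*}
\end{remark}

\begin{example}
In type $A_\ell$ we have $\h=\ell+1$, and a class $x\in(\frac1qZ)/Z$ is a coloring of $\{1,\dots,\ell+1\}$ by $\Z/q\Z$, up to adding a constant. The roots in $\Phi_x^+$ correspond to the pairs of equal color, and those in $\Delta_x$ to the pairs that are consecutive within a color class.
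\begin{enumerate}[(a)]
\item Let $\ell=4$, and let $\Psi$ consist of the simple roots and the highest root. The two counts in Remark \ref{rem:meaning} differ by the colorings in which $\{1,3,5\}$ is a color class. There are $(q-1)^2$ of these, in agreement with \cite[Example 4.19]{ATY20}.
\item Let $\ell\ge2$ and $\Psi=\Phi^+\setminus\{\alpha_1,\alpha_2\}$. The counts now differ by the colorings in which $\{1,2,3\}$ is a class and all other classes are singletons. Their number is $\prod_{k=1}^{\ell-2}(q-k)$, which is first nonzero at $q=\h-2$. So the range in Theorem \ref{thm:main}(iii) cannot be cut off earlier in type $A$.
\end{enumerate}
\end{example}

\end{document}
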